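\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\par\vskip 10pt\noindent{\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DT}{\mathcal{D}^{\mathcal{T}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[An elementary proof of semipurity]{An elementary proof of the
semipurity of tempered Deligne cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burgos Gil's semipurity theorem for tempered
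Deligne cohomology. By the Leibniz rule, the derivatives along the fibres
of a Noether normalization of an analytic set form a regular sequence on
the distributions supported on that set. The theorem follows from this by
formal arguments. The proof uses neither duality nor comparison theorems,
and it applies to every complex manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives an elementary proof of the semipurity theorem of Burgos Gil
\cite[\S 2.4]{B}. Let $W$ be a locally closed subvariety, of dimension at
most $p$, of a complex projective manifold $X$. The tempered currents
supported on $W$ form a bigraded complex $A$, and the homology of the
associated Deligne complex is the tempered Deligne homology of $W$. The
theorem asserts that
\[
  H_n^{\DT}(W^{\infty},\RR(e))=0\qquad\text{for } n>\max(e+p,2p-1).
\]
It supplies the weak purity property needed for the covariant arithmetic
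Chow groups of \cite{BKK}.

The proof in \cite{B}, the only one we know of in the literature, goes
through Whitney forms. After a reduction to closed $W$, their Deligne
cohomology is bounded by means of Poly's Poincar\'e lemma \cite{Po}, a
Dolbeault lemma of Kashiwara and Schapira \cite{KS}, the comparison of
algebraic and analytic formal completions \cite{Ha}, and Grothendieck's
vanishing theorem. The bound is then carried over to currents by a
topological duality and the closed range theorem.

We work directly with currents and need none of these results. The model
is the origin in $\CC$: the distributions supported there form the free
module $\CC[\partial/\partial z,\partial/\partial\bar z]\,\delta_0$, on
which the two derivatives are a regular sequence. In codimension $c$,
Noether normalization provides $c$ coordinates, each of which satisfies a
monic equation on $W$. A distribution supported on $W$ is killed by a
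power of this equation, and repeated differentiation turns that power into
a non-zero constant. It follows that the $c$ holomorphic and the $c$
antiholomorphic derivatives are again a regular sequence
(lemma~\ref{lem:regular}). The Dolbeault and de Rham complexes are Koszul
complexes, so they are exact in degrees below $c$ and $2c$ respectively.
These two facts account for the two terms of the maximum. Singular points
and boundary points of $W$ require no separate treatment, and $X$ need not
be algebraic or compact.

For subvarieties, the two exactness statements are known consequences of
deeper theorems. The one for $\dd$ follows from Poly's computation of the
homology of currents with supports \cite{Po}. The one for $\bar\partial$
belongs to the theory of moderate local cohomology, which rests on the
division of distributions; see \cite{DS,KS,S}. The closest precedent for
our method is Puthenpurakal's elementary proof that the de Rham cohomology
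of a holonomic $D$-module vanishes below the codimension of its support
\cite[Theorems 3 and 4]{Pu}. In particular, the device of differentiating
the annihilator of an element killed by a derivative appears in
\cite[\S 7]{Pu}, where it is applied to the factors of a composition
series. What we add is that, in Noether coordinates, this device needs no
finiteness hypothesis. It can therefore be applied to distributions, in the
holomorphic and antiholomorphic variables at once, and this is enough for
the whole theorem. The duality and the vanishing theorem for formal Deligne
cohomology, which are separate results of \cite{B}, are neither used nor
reproved here.

\section{Currents with supports and their Deligne homology}

Throughout, $X$ is a second countable complex manifold. Its connected
components can be treated separately, so we assume that it has pure
dimension $d$. We fix closed subsets $Z\subset Y$ of $X$ and put
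$W=Y\setminus Z$.

\subsection{Currents supported on a locally closed subset}
\

\nnpar{The complex of tempered currents.}
Let $\mathscr{D}^X_n=\bigoplus_{r+s=n}\mathscr{D}^X_{r,s}$ be the sheaf of
currents that act on test forms of degree $n$. In local coordinates, a
section of $\mathscr{D}^X_{r,s}$ is a form of type $(d-r,d-s)$ with
distribution coefficients, and $\dd=\partial+\bar\partial$ is given by the
usual formulas. Thus $\partial$ lowers $r$ by one and $\bar\partial$ lowers
$s$ by one. Write $\mathscr{D}^{Y^\infty}_*$ for the subcomplex of currents
supported on $Y$, and set
\[
  \mathscr{A}_*=\mathscr{D}^{Y^\infty}_*\big/\mathscr{D}^{Z^\infty}_*,
  \qquad A_*=\Gamma(X,\mathscr{A}_*).
\]
The bigrading and the complex conjugation pass to $\mathscr{A}$ and $A$.
When $X$ is projective and $Y$, $Z$ are subvarieties, $A$ is by definition
the complex $D_*^{X^{\mathcal{T}}}(W)$ of \cite[\S 2.2]{B}. Our arguments
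apply to every pair $(Y,Z)$ with $Y\setminus Z=W$, so we never have to
compare two such pairs.

\nnpar{Three classical facts.}
Besides basic homological algebra, we use the following textbook results.
\begin{enumerate}
\item[(a)] A distribution $T$ with compact support in a Euclidean space has
  finite order $l$. If $\varphi$ is a smooth function whose derivatives of
  order $\le l$ vanish on the support of $T$, then $T(\varphi)=0$
  \cite[\S 2.3, Theorem 2.3.3]{Ho}.
\item[(b)] (Noether normalization \cite[II, \S 4]{D}.) Let $0\le p\le d$,
  let $S\subset X$ be an analytic subset of dimension at most $p$, and let
  $x\in S$. There are holomorphic coordinates
  $(z_1,\dots,z_{d-p},w_1,\dots,w_p)$ centred at $x$ such that
  $\mathcal{O}_{S,x}$ is finite over $\CC\{w\}$. In particular, for each
  $k$ there is a monic polynomial $P_k\in\CC\{w\}[z_k]$ that vanishes on
  $S$ near $x$.
\item[(c)] A sheaf of modules over the smooth functions on $X$ is fine, and
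  hence acyclic.
\end{enumerate}

\subsection{Tempered Deligne homology}
\

\nnpar{The Deligne complex.}
For an integer $e$, consider the subcomplexes
\[
  F_eA=\bigoplus_{r\le e}A_{r,s},\qquad
  A^{\RR}(e)=\{a\in A\mid \bar a=(-1)^e a\}.
\]
As real complexes, $A=A^{\RR}(e)\oplus A^{\RR}(e+1)$. Let $\pi$ be the
projection of $A$ onto $\bigoplus_{r,s>e}A_{r,s}$ given by the bigrading.
The Deligne complex of \cite{B97}, with the homological grading of
\cite[\S 2.3]{B}, is
\[
  \mathcal{D}_n(A,e)=
  \begin{cases}
    A^{\RR}_{n+1}(e+1)\cap\bigoplus_{r,s>e}A_{r,s},&\text{if } n\ge 2e+1,\\[2pt]
    A^{\RR}_{n}(e)\cap\bigoplus_{r,s\le e}A_{r,s},&\text{if } n\le 2e.
  \end{cases}
\]
Its differential in degree $n$ is $-\pi\dd$ if $n>2e+1$, is
$-2\partial\bar\partial$ if $n=2e+1$, and is $\dd$ if $n\le 2e$.

\begin{definition}
The \emph{tempered Deligne homology} groups of $W$ are
\[
  H_n^{\DT}(W^\infty,\RR(e))=H_n(\mathcal{D}_*(A,e)).
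\]
\end{definition}

\nnpar{A vanishing criterion.}
The next lemma is purely formal. It follows from the description of the
Deligne complex as a cone \cite[Theorem 2.6]{B97}, but we include a direct
proof.

\begin{lemma}\label{lem:formal}
If $H_n(F_eA)=0$ and $H_{n+1}(A)=0$, then $H_n(\mathcal{D}_*(A,e))=0$.
\end{lemma}

\begin{proof}
Let $K$, $I$ and $Q$ be the kernel, the image and the cokernel of the
morphism of real complexes
\[
  v\colon F_eA\longrightarrow A^{\RR}(e+1),\qquad
  v(a)=\tfrac12\bigl(a-(-1)^e\bar a\bigr).
\]
Conjugation exchanges $A_{r,s}$ and $A_{s,r}$. Hence
$K=A^{\RR}(e)\cap\bigoplus_{r,s\le e}A_{r,s}$ and
$I=A^{\RR}(e+1)\cap\Ker\pi$. Thus $K$ is the part of $\mathcal{D}_*(A,e)$
in degrees $\le 2e$, and $\pi$ identifies $Q_{*+1}$ with
$\mathcal{D}_*(A,e)/K$, up to the sign of the differential. This gives an
exact sequence
\[
  0\longrightarrow\Coker\delta_{n+1}\longrightarrow
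  H_n(\mathcal{D}_*(A,e))\longrightarrow\Ker\delta_n\longrightarrow0,
\]
where $\delta_m\colon H_{m+1}(Q)\to H_{m-1}(K)$ is the connecting map.

The map $\delta_m$ equals the composition
\begin{equation}\label{eq:connecting}
  H_{m+1}(Q)\longrightarrow H_m(I)\longrightarrow H_{m-1}(K)
\end{equation}
of the connecting maps of $0\to I\to A^{\RR}(e+1)\to Q\to0$ and
$0\to K\to F_eA\to I\to0$. Indeed, for $m\ne 2e+1$ the source or the target
is zero, and for $a\in\mathcal{D}_{2e+1}(A,e)$ we have
$\dd a=v(2\partial a)$ and $\dd(2\partial a)=-2\partial\bar\partial a$.

By hypothesis, $H_{n+1}(A^{\RR}(e+1))$ and $H_n(F_eA)$ vanish. So both
arrows in \eqref{eq:connecting} are injective for $m=n$ and surjective for
$m=n+1$.
\end{proof}

\subsection{The semipurity theorem}
\

\nnpar{Vanishing in homology.}
We prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Assume that $W$ is contained in a closed analytic subset $S\subset X$ of
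dimension at most $p$. Then, for every integer $e$,
\[
  H_n^{\DT}(W^\infty,\RR(e))=0\qquad\text{for all } n>\max(e+p,2p-1).
\]
\end{theorem}

The theorem of \cite{B} is the case in which $X$ is projective, $W$ is a
locally closed subvariety of dimension at most $p$, and $S$ is its Zariski
closure. The hypotheses of lemma~\ref{lem:formal} will come from the next
proposition.

\begin{proposition}\label{prop:vanishing}
Under the assumption of theorem~\ref{thm:main},
\begin{enumerate}
\item[(i)] $H_s(A_{r,*},\bar\partial)=0$ for all $r$ and all $s>p$;
\item[(ii)] $H_n(A_*,\dd)=0$ for all $n>2p$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $p<0$ then $A=0$, and if $p\ge d$ the complexes are zero in the stated
degrees. So let $0\le p<d$ and put $c=d-p$. Outside $S$ the sets $Y$ and
$Z$ coincide, so $\mathscr{A}$ vanishes there. Fix $x\in S$, and choose
coordinates $(z,w)$ and polynomials $P_1,\dots,P_c$ as in (b).

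Let $M$ be the space of germs at $x$ of distributions supported on $Y$,
modulo those supported on $Z$. Germs of smooth functions and partial
derivatives act on $M$, and the Leibniz rule holds.

\begin{lemma}\label{lem:torsion}
Let $f$ be the germ at $x$ of a smooth function vanishing on $S$. Then each
element of $M$ is killed by a power of $f$.
\end{lemma}

\begin{proof}
Using a cut-off function, represent the element by a distribution $T$ on a
small neighbourhood $U$ of $x$, with compact support contained in $Y$. Let
$l$ be its order. If $\varphi$ is a test function supported in
$U\setminus Z$, the derivatives of order $\le l$ of $f^{l+1}\varphi$ vanish
on $S\cup Z$, which contains $Y$. By (a), $T(f^{l+1}\varphi)=0$. Hence
$f^{l+1}T$ is supported on $Z$.
\end{proof}

We call a sequence $D_1,\dots,D_t$ of commuting endomorphisms of a vector
space $M$ \emph{regular} if each $D_k$ is injective on
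$M/(D_1M+\dots+D_{k-1}M)$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:regular}
The sequence
\[
  (D_1,\dots,D_{2c})=\Bigl(
  \frac{\partial}{\partial\bar z_1},\dots,\frac{\partial}{\partial\bar z_c},
  \frac{\partial}{\partial z_1},\dots,\frac{\partial}{\partial z_c}\Bigr)
\]
is regular on $M$.
\end{lemma}

\begin{proof}
Put $(f_1,\dots,f_{2c})=(\overline{P_1},\dots,\overline{P_c},P_1,\dots,P_c)$.
These functions vanish on $S$, and $D_jf_k=0$ for $j\neq k$. Fix $k$, write
$N=D_1M+\dots+D_{k-1}M$, and let $T\in M$ satisfy $D_kT\in N$. We must show
that $T\in N$.

By lemma~\ref{lem:torsion}, $gT=0$ for some power $g$ of $f_k$. The
functions $g_i=D_k^ig$ are killed by $D_1,\dots,D_{k-1}$, so
$g_iN\subset N$. We also have $D_kN\subset N$. Starting from $g_0T=0$, the
Leibniz rule
\[
  g_{i+1}T=D_k(g_iT)-g_i\,D_kT
\]
shows by induction that $g_iT\in N$ for all $i$. But $g$ is a monic
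polynomial, of degree $\nu$ say, in the variable corresponding to $D_k$,
and its coefficients are functions of $w$ alone. Therefore $g_\nu=\nu!$,
and $T\in N$.
\end{proof}

Next we recall a standard property of Koszul complexes, with its proof.

\begin{lemma}\label{lem:koszul}
Let $D_1,\dots,D_m$ be commuting endomorphisms of any vector space $M$, the
first $t$ of which form a regular sequence. Then the Koszul complex
$M\otimes\bigwedge^*(\xi_1,\dots,\xi_m)$, with differential
$\dd=\sum_k\xi_k\wedge D_k$, is exact in degrees $<t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Put
$\dd'=\sum_{k>1}\xi_k\wedge D_k$. Let $\omega=\alpha+\xi_1\wedge\beta$ be
closed of degree $<t$, with $\alpha$ and $\beta$ free of $\xi_1$. Then
$\dd'\beta=D_1\alpha$. The induction hypothesis, applied to $D_2,\dots,D_m$
on $M/D_1M$, gives $\beta=\dd'\gamma+D_1\eta$ with $\gamma$ and $\eta$ free
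of $\xi_1$. After subtracting $\dd(\eta-\xi_1\wedge\gamma)$ from $\omega$
we may assume that $\beta=0$. Then $D_1\alpha=0$, and so $\alpha=0$.
\end{proof}

We return to the proposition. The stalk at $x$ of
$(\mathscr{A}_{r,d-*},\bar\partial)$ is a direct sum of copies of the
Koszul complex of the $d$ antiholomorphic derivatives acting on $M$. The
stalk of $(\mathscr{A}_{2d-*},\dd)$ is the Koszul complex of all $2d$
derivatives. The first list of derivatives contains $D_1,\dots,D_c$, and
the second contains $D_1,\dots,D_{2c}$. By lemmas~\ref{lem:regular}
and~\ref{lem:koszul}, these two complexes of sheaves are exact in degrees
$<c$ and $<2c$ respectively.

The hypercohomology of a bounded complex of sheaves that is exact in
degrees $<t$ vanishes in degrees $<t$. By (c), the hypercohomology of our
two complexes is the cohomology of their global sections. Since $d-s<c$
means $s>p$, and $2d-n<2c$ means $n>2p$, the proposition follows.
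\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $n>\max(e+p,2p-1)$. The subcomplexes $F_rA$, $r\le e$, form a finite
filtration of $F_eA$. For these $r$ we have $n-r>p$, so
\[
  H_n(F_rA/F_{r-1}A)=H_{n-r}(A_{r,*},\bar\partial)=0
\]
by proposition~\ref{prop:vanishing}(i). Hence $H_n(F_eA)=0$. Since
$n+1>2p$, proposition~\ref{prop:vanishing}(ii) gives $H_{n+1}(A)=0$. Now
apply lemma~\ref{lem:formal}.
\end{proof}

\nnpar{Vanishing in cohomology.}
Let $V$ be a Zariski open subset of a projective manifold $X$ of pure
dimension $d$, and let $W$ be a closed subvariety of $V$. Tempered Deligne
cohomology with supports is defined in \cite[\S 2.3]{B} by
\[
  H^n_{\DT,W}(V,\RR(e))=H^{\DT}_{2d-n}(W^\infty,\RR(d-e)).
\]
Theorem~\ref{thm:main}, with $p=d-c$, then takes the following form.

\begin{corollary}
If $W$ has codimension at least $c$ in $V$, then
\[
  H^n_{\DT,W}(V,\RR(e))=0\qquad\text{for all } n<\min(e+c,2c+1).
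\]
In particular, $H^n_{\DT,W}(V,\RR(c))=0$ for all $n<2c$.
\end{corollary}

The last assertion is the weak purity property on which the arithmetic
applications in \cite[\S 6]{BKK} and \cite[\S 3]{B} depend.

\end{document}
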